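\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Generic maps of surfaces]{Generic maps of surfaces and their lifts to embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic map between closed orientable surfaces, having a fiber with at most $n$ points, lifts to a smooth embedding in the product of the target with $\R^2$ as soon as all unramified coverings of the target of degree at most $n$ do. We prove that these coverings lift when the target has genus $g\geq n^2$. Hence generic maps lift over the sphere, over the torus and in the range $g\geq n^2$, whatever their folds and cusps. Combined with a theorem on coverings from a preprint of Kolay, the reduction answers a question of Melikhov for all closed orientable surfaces. For branched coverings of degree $n$ with $m$ branch points and $g\geq n^2(n^2+m)/4$, we obtain locally flat lifts and a necessary and sufficient condition for a smooth lift.

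\vspace{0.2cm}
\noindent MSC Class: 57R45, 57M12, 57K45, 20F36.
\end{abstract}

\maketitle

\section{Introduction}
This paper asks which maps between surfaces are projections of embedded surfaces along a trivial plane bundle. The source $S$ and the target $\Sigma$ are closed and oriented, and $\Sigma$ is connected, of genus $g$.

\begin{definition}
A map $f:S\to\Sigma$ is a {\em 2-prem} if there is some $u:S\to\R^2$ such that $(f,u):S\to\Sigma\times\R^2$ is an embedding. It is a {\em smooth}, respectively {\em locally flat}, 2-prem if the embedding can be chosen smooth, respectively PL and locally flat.
\end{definition}

For coverings this problem goes back to Hansen (\cite{Hansen}) and Petersen (\cite{Petersen}). Funar and Pagotto (\cite{FP}) proved that a branched covering of degree $n$ with $m$ branch points is a locally flat 2-prem once $g$ reaches some bound $h_{n,m}$, for which their proof gives no value. In a later preprint Kolay (\cite{Kolay}) states that every branched or unramified covering of an orientable surface is a locally flat 2-prem. He also finds branched coverings with no smooth lift, and leaves open which ones have one.

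These works do not treat maps with folds. Recall that a smooth map between surfaces is {\em generic} if its singular points are folds and cusps whose images are in general position. Melikhov (\cite[Problem 1.1]{Melikhov}) asked whether every generic map between orientable surfaces is a smooth 2-prem, and the question is recorded as open in \cite{FP}. The answer was known for maps to the plane (Yamamoto, \cite{Yamamoto}), for maps from the sphere (Yamamoto--Akhmetiev) and for self-maps of the torus (Keesling--Wilson); see \cite[\S1]{Melikhov}. Our first result says that folds and cusps bring no new obstruction.

\begin{theorem}\label{reduction}
Suppose that every unramified covering of $\Sigma$ of degree at most $n$ is a 2-prem. Then every generic map $f:S\to\Sigma$ having a fiber with at most $n$ points is a smooth 2-prem.
\end{theorem}

Coverings are generic, so Melikhov's question for closed surfaces is equivalent to its special case of coverings. The proof cancels pairs of oppositely oriented sheets, as one classically does to deform a map to a branched covering (see \cite{Edmonds}). The new point is that the cancellations can be undone on lifts, provided they are performed where the fibers are largest.

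Our second result makes the range of \cite{FP} explicit for coverings.

\begin{theorem}\label{coverings}
If $g\geq n^2$, then every unramified covering of $\Sigma$ of degree $n$ is a 2-prem.
\end{theorem}

Its main ingredient is a quadratic bound in the theorem of Dunfield and Thurston (\cite{DT}) on mapping class group orbits, see Proposition \ref{orbits}. All coverings of the sphere and of the torus are 2-prems (Lemma \ref{towers}), so we obtain:

\begin{corollary}\label{unconditional}
A generic map $f:S\to\Sigma$ is a smooth 2-prem if $\Sigma$ is a sphere or a torus, or if some fiber of $f$ has at most $\sqrt g$ points.
\end{corollary}

There is no restriction here on the genus of $S$, on the singular set or on the other fibers. In the remaining range Theorem \ref{reduction} gives:

\begin{corollary}\label{conditional}
Assume Kolay's statement \cite{Kolay} that every finite unramified covering of a closed orientable surface is a 2-prem. Then every generic map between closed orientable surfaces is a smooth 2-prem.
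\end{corollary}

As observed in \cite[\S1]{Melikhov}, this conclusion implies that inverse limits of closed orientable surfaces embed in $\R^4$. Genericity cannot be dropped: by the Borsuk--Ulam theorem, no composition of the double covering $S^2\to\R P^2$ with a map $\R P^2\to S^2$ is a 2-prem.

We now turn to smooth lifts of branched coverings. Let $G\subseteq S_n$ be the monodromy group and let $O$ be an orbit of $G$ on unordered pairs of distinct sheets. A ramification point $p$ of index $k$ corresponds to a $k$-cycle of a local monodromy $\tau\in G$. Choose a sheet $i$ in this cycle and set
\[\nu_O(p)=\#\{\,1\leq j\leq k-1 \mid \{i,\tau^j(i)\}\in O\,\}.\]
This number does not depend on the choices.

\begin{definition}
A branched covering is {\em balanced} if its ramification points can be given signs $\varepsilon(p)=\pm1$ such that $\sum_p\varepsilon(p)\nu_O(p)=0$ for every orbit $O$.
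\end{definition}

For doubly transitive $G$ this is the single equation $\sum_p\varepsilon(p)(k_p-1)=0$, where $k_p$ is the index of $p$.

\begin{theorem}\label{branched}
Let $f:S\to\Sigma$ be a branched covering of degree $n$ with $m$ branch points, and suppose that $g\geq n^2(n^2+m)/4$. Then:
\begin{enumerate}
\item $f$ is a locally flat 2-prem;
\item $f$ is a smooth 2-prem if and only if it is balanced.
\end{enumerate}
For {\rm(1)} one may replace $m$ by $\min(m,2(n!)^2)$ in the bound.
\end{theorem}

\begin{remark}
The statement one would most like is the conclusion of Corollary \ref{conditional} with no assumption. We do not reach it independently: we have no proof for coverings when $2\leq g<n^2$, and we have not checked the proof in \cite{Kolay}. No other result below depends on that preprint. Kolay's statement contains Theorem \ref{coverings} and Theorem \ref{branched}(1), for which we give independent proofs. It does not cover Theorem \ref{reduction}, the two corollaries or Theorem \ref{branched}(2). We do not know whether the last of these needs a genus hypothesis.
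\end{remark}

\section{Lifts of maps between surfaces}
\subsection{Tame maps and standard lifts}
Identify $\R^2$ with $\C$. A {\em lift} of $f$ is a continuous function $u:S\to\C$ which is injective on every fiber. Homotopies of lifts are always through lifts. The source may be disconnected or empty. Lifts of its components can be translated apart, so they may be constructed separately.

\begin{definition}
A map $f:S\to\Sigma$ is {\em tame} if near each point it is topologically equivalent to one of the germs
\[(s,t),\qquad (s,t^2),\qquad (s,t^3-st),\qquad z^2,\]
and each fiber contains at most one singular point, except for finitely many fibers with two fold points at which the images of the fold curves cross. The four germs are the {\em regular point}, the {\em fold}, the {\em cusp} and the {\em simple ramification point}.
\end{definition}

Generic maps are tame. A cusp has three sheets over a sector, its {\em wedge}, and one sheet elsewhere. The {\em middle} sheet forms a fold with each of the two {\em outer} sheets. The two sheets of a fold have opposite orientations. The outer sheets of a cusp have the same orientation, and so do the two sheets of a ramification point.

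\begin{definition}
A lift of a tame map is {\em standard} if its germ at each cusp is homotopic to a real-valued lift, and the two sheets of each ramification point make exactly one half twist along a small loop around the branch value. The sign of this half twist is the {\em sign} of the lift at that point.
\end{definition}

A lift $u$ is standard at a cusp whenever some real linear function of $u$ is injective on the fibers of the germ, since one can contract the other coordinate.

\begin{lemma}\label{germs}
Any two germs of standard lifts at a point of $S$ are homotopic, provided they have the same sign if it is a ramification point.
\end{lemma}
\begin{proof}
At a regular point this is clear. At a cusp, the set of pairs $(p,p')$ in a common fiber with $t(p)<t(p')$ is connected. So a real lift is linearly homotopic to $t$ or to $-t$, and these differ by a rotation.

At a fold or a ramification point write $u=u_++u_-$, where $u_+$ is even and $u_-$ is odd under the involution exchanging the sheets. Being a lift means that $u_-$ vanishes only on the singular set. For two lifts $u,u'$ as in the statement, $u'_-/u_-$ has an even logarithm off that set. Then $u_-\exp(r\log(u'_-/u_-))$, for $0\leq r\leq1$, together with linear interpolation of the even parts, gives the homotopy.
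\end{proof}

The next lemma inserts a local model into a given lift.

\begin{lemma}\label{insert}
Let $u$ be a lift of $f$. Let $K\subset S$ be a point or an arc on which $f$ is injective, and which is a component of $f^{-1}(f(K))$. Let $v$ be a lift defined near $K$ whose germ along $K$ is homotopic to that of $u$, and let $M>0$. After a homotopy of $u$ there are a neighborhood $W$ of $f(K)$, a continuous $c:W\to\C$ and $\epsilon>0$ such that
\[u=c\circ f+\epsilon v\ \text{ on } A,\qquad |u-c\circ f|>M\epsilon\ \text{ on } f^{-1}(W)\setminus A,\]
where $A$ is the component of $f^{-1}(W)$ containing $K$. If $K$ is a point, $c$ can be taken constant.
\end{lemma}
\begin{proof}
Choose $c$ with $c\circ f=u$ on $K$. For $W$ small there is $\delta>0$ such that $|u-c\circ f|$ is less than $\delta$ on $A$ and greater than $2\delta$ on the rest of $f^{-1}(W)$. On $A$, shrink $u-c\circ f$ by a small factor and then deform it to $\epsilon v$, staying in the disk of radius $\delta$. Replace the time parameter by its product with a cut-off function on $W$. All points of a fiber use the same time, so we get a homotopy of global lifts. Finally shrink $W$.
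\end{proof}

In this situation we may replace $A\to W$ and $v$ by any other map to $W$ with a lift bounded by $M$, as long as nothing changes near $\partial W$.

\begin{lemma}\label{smoothing}
A generic map which has a standard lift is a smooth 2-prem.
\end{lemma}
\begin{proof}
By Lemmas \ref{germs} and \ref{insert} we may assume that $u=c+\epsilon t$ near each cusp, in smooth normal coordinates. Along the folds take normal coordinates and write $u=u_++tv$, where $v$ is even in $t$ and nonzero for $t\neq0$. Away from the cusps replace $v(s,t)$ by $v(s,t_0)$ for $|t|\leq t_0$, and pass to the part already normalized by the logarithmic interpolation of Lemma \ref{germs}. For small $t_0$ the change in $u$ is uniformly small, so we still have a lift, and $v$ is now continuous and nonzero across the fold. Approximate $u_+$ and $v$ by smooth even functions, and then $u$ by a smooth function away from the singular set. We get a smooth lift with $\partial_tu\neq0$ at every singular point.
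\end{proof}

\subsection{Adding a sheet}
Let $D\subset\Sigma$ be a closed disk with no singular value of $f$ in its interior. Let $A$ be a union of components of $f^{-1}(D)$, with a lift $u$. A continuous function $\psi$ from a subset of $D$ to $\C$ is {\em free} if $\psi(f(p))\neq u(p)$ for all $p\in A$ above its domain.

\begin{lemma}\label{extension}
Let $e\subset\partial D$ be an open arc over which distinct sheets of $A$ above the interior of $D$ remain distinct. Then every free function defined on finitely many closed arcs of $\partial D\setminus e$ extends to a free function on $D$.
\end{lemma}
\begin{proof}
A path in $\C$ can be perturbed to avoid finitely many moving points. So $\psi$ extends to $\partial D\setminus e$, and then by continuity to a collar of this arc in $D$. Over the rest of $D$ the sheets are disjoint sections, and their complement is a fiber bundle. This remaining disk deformation retracts onto the frontier of the collar, so $\psi$ extends by the homotopy lifting property. Above $e$ there may be further points of $A$, belonging to sheets which lie outside $D$. A last small perturbation avoids them.
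\end{proof}

\subsection{Maps without folds}
We use Hansen's criterion (\cite{Hansen}): an unramified covering of degree $n$ of a connected surface, possibly with boundary, has a lift if and only if its monodromy lifts from $S_n$ to the braid group $B_n$. The next lemma is also classical (see \cite{Petersen} and \cite[\S1]{Melikhov}).

\begin{lemma}\label{towers}
If an unramified covering $\Sigma'\to\Sigma$ has a lift and $f':S\to\Sigma'$ has a standard lift, then their composition has a standard lift. In particular, all coverings of the sphere and of the torus are 2-prems, and so are all coverings whose monodromy group has prime power order.
\end{lemma}
\begin{proof}
If $u_1$ and $u_2$ are the two lifts, take $u_1\circ f'+\epsilon u_2$ with $\epsilon$ small. A cyclic covering of degree $k$ of a closed oriented surface is induced from $z\mapsto z^k$ on the circle, because $H^1(\Sigma;\Z)\to H^1(\Sigma;\Z/k)$ is onto. So it has a lift with values in the circle. Each component of one of the listed coverings is a tower of cyclic coverings.
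\end{proof}

\begin{proposition}\label{nofolds}
Suppose that all unramified coverings of $\Sigma$ of degree at most $n$ are 2-prems. Then a tame map to $\Sigma$ without folds, whose regular fibers have at most $n$ points, has a standard lift.
\end{proposition}
\begin{proof}
We may assume that $S$ is connected, so that the map is a simple branched covering. It factors as $S\to\Sigma'\to\Sigma$, where the second map is unramified and the first is onto on fundamental groups. By Lemma \ref{towers} it suffices to lift the first map. Let $d$ be its degree and $r$ its number of branch points, which is even. If $r=0$ then $d=1$, so assume $r\geq2$.

By the theorem of Gabai and Kazez (\cite{GK}), due to L\"uroth and Clebsch over the sphere, a connected simple branched covering of $\Sigma'$ which is onto on fundamental groups is determined up to homeomorphisms by $d$ and $r$. So it suffices to lift one example. Over the sphere $r\geq2d-2$, and we take as local monodromies consecutive pairs of equal transpositions generating $S_d$. In positive genus we take all local monodromies equal to $(1\,2)$, send one standard generator to $(1\,2\cdots d)$ and send the others to the identity. The monodromy group is $S_d$, so the example factors through no nontrivial unramified covering. Lift each pair of transpositions to a half twist and its inverse, the $d$-cycle to any braid above it, and the identity to the identity. This gives a lift away from the branch values, which extends over them by the models $z$ and $\bar z$.
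\end{proof}

\section{Removing folds and the proof of Theorem \ref{reduction}}
\subsection{Zipping two sheets}
Let $f$ be tame and have at least one fold. A {\em face} is a component of the complement of the images of the folds and cusps. The number $\mu$ of preimages of a regular value is constant on each face. A {\em top face} is one on which $\mu$ is maximal.

Let $F$ be a top face. The two sheets of each fold along $\partial F$ lie on the side of $F$. Hence $\overline F$ is a compact subsurface with nonempty boundary. Each of its corners is either the wedge of a cusp, or the quadrant at a crossing over which both folds have sheets.

If $F$ is a disk containing no branch value, put $Z_0=\overline F$. Otherwise remove from $\overline F$ thin strips around disjoint arcs which cut it into a disk. Remove also thin fingers running from $\partial F$ to the branch values, each with a branch value at its tip. The strips and fingers avoid the corners. Let $Z_0$ be the closure of what remains. In both cases $Z_0$ is a closed disk with no singular value in its interior, and the components of $F\setminus Z_0$ are disks containing no branch value.

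Fix an arc $e\subset\partial Z_0\cap\partial F$ away from the corners. Let $x,y:Z_0\to S$ be the two sheets which meet along the fold above $e$. They have opposite orientations. Call a singular point above $q\in\partial Z_0$ {\em active} if it equals $x(q)$ or $y(q)$.

Enlarge $Z_0$ to a disk $Z$ by pushing its boundary slightly across the images of the inactive folds, cusps and ramification points, keeping it in general position. The boundary still follows the active folds. Where an active fold crosses an inactive one, $\partial Z$ follows the active fold a little past the crossing and then turns away. At an active cusp with an inactive side, $\partial Z$ leaves the cusp value just outside that side. The sections $x$ and $y$ extend to $Z$.

\begin{definition}
Remove from $S$ the interior of $x(Z)\cup y(Z)$, and glue $x(q)$ to $y(q)$ for the remaining $q\in\partial Z$. We get a closed oriented surface $S_Z$ and a map $f_Z:S_Z\to\Sigma$, the {\em zipping} of $f$ over $Z$.
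\end{definition}

The open arcs along which $x$ and $y$ fold onto each other disappear in this process. We call them {\em common arcs}. Up to exchanging $x$ and $y$, the new germs above the other points $q\in\partial Z$ are as follows.

\begin{center}
\begin{tabular}{c|p{8.4cm}|l}
 & position of $x(q)$ and $y(q)$ & germ of $f_Z$\\ \hline
(a) & both regular & fold\\
(b) & $x(q)$ on a fold followed by $\partial Z$, $y(q)$ regular & regular\\
(c) & $x(q)=y(q)$ on a fold which $\partial Z$ leaves at $q$ & fold\\
(d) & $x(q)$ on a fold which $\partial Z$ leaves at $q$, $y(q)$ regular & cusp\\
(e) & two distinct fold points & fold\\
(f) & $x(q)=y(q)$ a cusp & regular\\
(g) & $x$ an outer sheet of a cusp, $y(q)$ regular & fold\\
(h) & $x$ the middle sheet of a cusp, $y(q)$ regular & ramification\\
(i) & $x(q)$ a ramification point, $y(q)$ regular & cusp
\end{tabular}
\end{center}

The list is complete because $x$ and $y$ have opposite orientations. They cannot be the two outer sheets of a cusp, or the two sheets of a ramification point.

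Each germ is identified by tracing the preimage of a small circle around $q$. In (c) the new fold lies over the part of the old fold's image which is outside $Z$, and in (d) that part is the new wedge. In (e) there are two sheets over the three quadrants covered by the old folds. In (g) there are two sheets everywhere except over the thin sector $Z\setminus Z_0$. In (h) the preimage is one circle which double covers the base circle. In (i) the new wedge is the complement of $Z$.

The new folds of type (a) cross the old ones transversally, and the fibers of types (c)--(i) contain no other singular point. Thus $f_Z$ is tame. Its number of sheets is $\mu-2$ over the interior of $Z$ and $\mu$ outside $Z$.

\subsection{Unzipping a lift}
\begin{proposition}\label{unzip}
If $f_Z$ has a standard lift, then so does $f$.
\end{proposition}
\begin{proof}
We shrink $Z$ in three steps. For the smaller disks $Z'$ which occur, $f_{Z'}$ is defined by the same rule.

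\smallskip
{\em Step 1: points of types {\rm(e)--(i)}.}
Let $q$ be such a point and $D$ a small disk around it. Let $V$ be the union of the components of $f^{-1}(D)$ containing $x(q)$ and $y(q)$. Let $Z'$ be either $Z$, or $Z$ with a very small neighborhood of $q$ removed. We shall define uniformly bounded functions $v_\eta$ on $V$, depending pointwise on a continuous function $\eta:D\to[0,1]$, with the following property:
\begin{center}
if $\eta^{-1}(0)=Z'\cap D$, then $v_\eta$ induces a standard lift of the zipping of $V$ over $Z'$.
\end{center}

In cases (e), (f) and (g), $V$ has a real lift $v$ in which $x$ and $y$ are adjacent over $Z$. In (f) take $v=t$. In (e) and (g) take $\pm t$ on each singular component and a constant on a regular one, and stack the two components so that $x$ faces $y$. This is possible because $x$ and $y$ are extreme sheets of their components. Extend the interval between $v(x)$ and $v(y)$ to a continuous family of intervals over $D$. Let $v_\eta$ be the composition of $v$ with the piecewise affine map of $\R$ which fixes the midpoint of this interval, has slope $\eta$ on it and has slope $1$ elsewhere. The induced lifts are real, hence standard.

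In case (h), let $a,a'$ be the outer sheets, so that $t(a)<t(x)<t(a')$ over the wedge $Z\cap D$. Extend $t\circ x$ to a continuous function $\xi:D\to\R$, and put
\[v_\eta=t\ \text{ on the cusp},\qquad v_\eta=\xi\pm i\eta\ \text{ on the sheet } y.\]
For $Z'=Z$, follow the difference of the two remaining sheets once around $q$. Across the wedge it is the negative real number $t(a)-t(a')$. Outside the wedge its imaginary part has constant sign, and it returns as $t(a')-t(a)>0$. This is one half twist, and the two choices of $\pm$ give the two signs. For $Z'\neq Z$ the original cusp has a real lift, and there are two new cusps of type (d). At each of them one of $\re v_\eta\pm\im v_\eta$ is injective on fibers. So these lifts are standard.

In case (i), choose coordinates such that $f(z)=z^2=w$, $Z=\{\re w\geq0\}$ and $x(w)=\sqrt w$, the principal root. Put
\[v_\eta=z\ \text{ on the ramified component},\qquad v_\eta=\sqrt{|\re w|+i\im w}+\eta(w)\ \text{ on } y.\]
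Over $Z$ the three values are $\sqrt w$, $-\sqrt w$ and $\sqrt w+\eta$, so the only coincidences are the required ones. Over $\re w<0$, the imaginary part of the value on $y$ lies strictly between those of $\pm\sqrt w$. Thus for $Z'=Z$ the function $\im v_\eta$ is injective on the fibers of the new cusp. For $Z'\neq Z$ there is no cusp, and the ramification point has the standard lift $z$.

Now take a standard lift of $f_Z$. By Lemma \ref{germs}, its germ at the new point above $q$ is homotopic to the model with $Z'=Z$, for the right choice of sign in (h). Insert the model by Lemma \ref{insert}, and make $\eta$ positive very near $q$. Doing this at all such points gives a standard lift of $f_{Z_1}$, where $Z_1\subset Z$ has boundary points only of types (a)--(d), besides the common arcs.

\smallskip
{\em Step 2: arcs of type {\rm(b)}.}
Let $E\subset\partial Z_1$ be a maximal arc of type (b), together with its two endpoints, which have type (d). The corresponding arc $K\subset S_{Z_1}$ joins two cusps, and $E$ leaves each cusp value outside the wedge. So $K$ is a component of the preimage of $E$. A thin neighborhood of $K$ has more than one sheet only over the two disjoint wedges. By Lemma \ref{germs}, all standard lifts therefore have homotopic germs along $K$.

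Near $x(E)\cup y(E)$ the map $f$ consists of a fold and a regular sheet, and has a real lift in which $x$ and $y$ are adjacent. Form the real model $v_\eta$ as in Step 1, insert it along $K$ by Lemma \ref{insert}, and make $\eta$ positive very near $E$. Doing this for all $E$ gives a standard lift $u$ of $f_{Z_2}$, where $\partial Z_2$ consists of common arcs and of arcs of type (a), meeting at points of type (c). Let $\partial_1$ be the union of the closed arcs of type (a). The map $f_{Z_2}$ has a fold along $\partial_1$ whose sheets lie outside $Z_2$.

\smallskip
{\em Step 3: the remaining disk.}
The set $A=f^{-1}(Z_2)\setminus(x(Z_2)\cup y(Z_2))$ is now compact, and $u$ is defined on it. The values of $u$ on the fold above $\partial_1$ define a function $\psi:\partial_1\to\C$ which is free with respect to $A$. We extend it to a free function on $Z_2$.

The curve $\partial Z_0$ and the singular values of $f$ cut $Z_2$ into the disk $Z_2\cap Z_0$ and thin outer disks of three kinds:
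\begin{itemize}
\item squares opposite the corners of $F$ at which two inactive folds cross;
\item strips along the inactive folds;
\item half-disks at the inactive branch values.
\end{itemize}
Treat the squares first, then the other outer disks, and $Z_2\cap Z_0$ last. Each outer disk has a boundary arc facing a piece treated later, along which its sheets do not merge. Indeed, the sheets of an inactive fold lie on the side of $F$, and in a half-disk we choose an arc missing the branch value. For the last disk use the common arc $e$, above which no sheets of $A$ merge. Lemma \ref{extension} applies to each piece in turn and gives the extension.

It remains to double the graph of $\psi$. As in the proof of Lemma \ref{smoothing}, we may assume that the two sheets of the fold near $\partial_1$ have values $u_+\pm\rho v$, where $\rho\geq0$ and $v$ is a unit vector field continuous up to the fold. Extend $u_+$ by $\psi$ and $\rho$ by $0$ over $Z_2$. Extend $v$ too, which is possible because $\partial_1$ is a proper union of arcs in the boundary of a disk. Let $\rho'\geq0$ be supported near $Z_2$, vanish on the fold between $x$ and $y$, and be positive on the rest of $Z_2$. Give $x$ and $y$ the values
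\[u_+\pm(\rho+\epsilon\rho')v.\]
For small $\epsilon$ this is a lift of $f$. This last step changes nothing near the cusps and ramification points, so the lift is standard.
\end{proof}

\subsection{End of proof of Theorem \ref{reduction}}
Let $f$ be generic, with a fiber of at most $n$ points. Some nearby regular fiber also has at most $n$ points.

Zipping in a top face $F$ replaces it, as a top face, by the components of $F\setminus Z$. These are disks containing no branch value, and each of them disappears after one more zipping. No other top face is affected. So after finitely many zippings either no fold is left or the maximum of $\mu$ has dropped. Repeating this, we reach a tame map without folds.

Zipping never increases $\mu$, so the regular fibers of the final map have at most $n$ points. It has a standard lift by Proposition \ref{nofolds}. By Proposition \ref{unzip}, so does $f$, and Lemma \ref{smoothing} finishes the proof. \qed

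\section{Trivial handles and the proof of Theorem \ref{coverings}}
\subsection{Finding trivial handles}
A {\em handle} is an embedded torus with one boundary component. It is {\em trivial} for a homomorphism $\phi$ if $\phi$ kills its fundamental group. Dunfield and Thurston (\cite[\S6]{DT}) find a trivial handle when the genus exceeds the order of the target group. We work with one sheet at a time instead.

Let $Y$ be a compact oriented surface of genus $h$ with one boundary component, which contains the base point. A {\em geometric basis} $a_1,b_1,\ldots,a_h,b_h$ of $\pi_1(Y)$ is one which comes from a decomposition of $Y$ as a boundary connected sum of handles.

\begin{lemma}\label{theta}
If $H\subseteq\pi_1(Y)$ has index at most $k$, there is a geometric basis with $a_j,b_j\in H$ for all $j\leq h-k+1$.
\end{lemma}
\begin{proof}
Suppose $h\geq k$. The surface $Y$ has a spine with two vertices $p,q$ and $2h+1$ edges from $p$ to $q$, which have the same cyclic order at both vertices. To see it, identify opposite sides of a $(4h+2)$-gon and remove a disk. Join the base point to $p$ by an arc meeting the spine only at $p$.

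In the covering defined by $H$, lift this arc from the base point and then lift the edges from its endpoint. Since $2h+1>2k$, three edges end at the same point above $q$. These three edges also have the same cyclic order at both ends, so a regular neighborhood of their union is a handle. Joined to the base point by the chosen arc, this handle has its fundamental group in $H$. Take it as the first summand of $Y$, and repeat in the complementary summand as long as its genus is at least $k$.
\end{proof}

Put $N=\binom n2$.

\begin{corollary}\label{handles}
Let $\phi:\pi_1(Y)\to G$ be a homomorphism. If $G\subseteq S_n$, there is a geometric basis in which all handles but the last $N$ are trivial. If $|G|=p^v$ with $p$ prime, the same holds with $(p-1)v$ in place of $N$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{theta} successively along a chain of subgroups from $G$ to $1$, each time inside the subsurface formed by the handles just obtained. A step of index $k$ loses at most $k-1$ handles. In the first case use the chain of point stabilizers, whose indices are at most $n,n-1,\ldots,2$. In the second use a composition series.
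\end{proof}

\subsection{An explicit stable range}
Two homomorphisms from closed oriented surface groups to $G$ are {\em equivalent} if they differ by an orientation preserving homeomorphism and a conjugation in $G$. The {\em Schur class} of a homomorphism is the image of the fundamental class in $H_2(G)$. {\em Stabilization} adds a trivial handle, and is well defined on equivalence classes. We use two known results.
\begin{itemize}
\item (Livingston \cite{Liv}, Zimmermann \cite{Zim}.) Two surjections onto $G$ with the same Schur class become equivalent after stabilizations.
\item (Putman \cite[\S2]{Putman}.) In a closed oriented surface of genus at least $2h+1$, any two subsurfaces of genus $h\geq1$ with connected boundary are joined by a sequence of such subsurfaces in which consecutive ones are disjoint up to isotopy.
\end{itemize}
The next argument follows Putman's method, with Corollary \ref{handles} replacing the bound in terms of $|G|$.

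\begin{proposition}\label{orbits}
Let $G\subseteq S_n$ and $g\geq 2N+2=n^2-n+2$. Two surjections $\pi_1(\Sigma)\to G$ with the same Schur class are equivalent.
\end{proposition}
\begin{proof}
By the first result it suffices to cancel stabilizations. That is, on a surface of genus at least $2N+3$, we must show that collapsing a trivial handle $T$ and collapsing a trivial handle $T'$ give equivalent homomorphisms.

If $T$ and $T'$ are disjoint, both homomorphisms are stabilizations of the one obtained by collapsing both handles. In general, choose subsurfaces of genus $N+1$ with connected boundary, one disjoint from $T$ and one disjoint from $T'$. Join them by a sequence as in the second result. Each term contains a trivial handle by Corollary \ref{handles}. So $T$ and $T'$ are joined by trivial handles of which consecutive ones are disjoint up to isotopy, and the first case applies.
\end{proof}

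\subsection{End of proof of Theorem \ref{coverings}}
We may assume $n\geq2$, so that $g\geq 2N+2$. Let $\phi:\pi_1(\Sigma)\to G\subseteq S_n$ be the monodromy, with image $G$. By Proposition \ref{orbits} and Hansen's criterion, it suffices to find one surjection in genus $g$ which has the same Schur class and lifts to $B_n$. This is the strategy of \cite{FP} and \cite{AMS}, but we need to control the genus of the example.

The group $H_2(G)$ is generated by the images of the groups $H_2(P_p)$, where $P_p$ is a Sylow $p$-subgroup (\cite[III.10]{Brown}). Write the Schur class of $\phi$ accordingly, and represent its $p$-th term by a homomorphism $\phi_p$ from a closed surface group to $P_p$. Let $v_p$ denote the $p$-adic valuation. By Corollary \ref{handles} we may collapse trivial handles until this surface has genus at most $(p-1)v_p(n!)$. The total genus is then at most
\[\sum_{k=2}^n\sum_p(p-1)v_p(k)\leq\sum_{k=2}^n(k-1)=N.\]
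Each $\phi_p$ lifts to $B_n$ by Lemma \ref{towers}.

Coset representatives along the chain of point stabilizers give at most $N$ generators of $G$. For each generator $\gamma$ take a torus with monodromy $(\gamma,1)$. It has zero Schur class and lifts to $B_n$. The connected sum of these tori and of the $\phi_p$ is surjective, has the required Schur class and has genus at most $2N$. It factors through the free product of the groups of its summands, so it lifts to $B_n$. Stabilize it to genus $g$. \qed

\section{Linking numbers and the proof of Theorem \ref{branched}}
\subsection{Local braids}
Let $G\subseteq S_n$ be the monodromy group of $f$, with $n\geq2$, and let $\tilde G\subseteq B_n$ be its preimage. Write $\sigma_i$ for the Artin generators and $P_n$ for the pure braid group. For an orbit $O$ of pairs and $\beta\in\tilde G$, let $\ell_O(\beta)$ be the signed number of crossings between strands whose initial positions form a pair in $O$. As $O$ is $G$-invariant, $\ell_O:\tilde G\to\Z$ is a homomorphism.

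Let $\tau$ be the local monodromy at a branch value. A {\em block lift} of $\tau$ is a braid $\theta\beta^0\theta^{-1}$ above $\tau$, where $\beta^0$ is a juxtaposition of braids
\[\sigma_1^{\varepsilon_1}\sigma_2^{\varepsilon_2}\cdots\sigma_{k-1}^{\varepsilon_{k-1}},\qquad \varepsilon_j=\pm1,\]
one for each $k$-cycle of $\tau$. The signs can be prescribed freely. We can take $\theta$ of length at most $N$, and then the block lift has length at most $2N+n-1<n^2$. In each block one strand $i$ crosses the others in turn, so the block contributes
\begin{equation}\label{block}
\sum_{j=1}^{k-1}\varepsilon_j\,\mathbf 1_O\bigl(\{i,\tau^j(i)\}\bigr)
\end{equation}
to $\ell_O$. Note that the pairs with indices $j$ and $k-j$ lie in the same orbit.

The closure of a block lift is a completely split unlink. Hence a braid monodromy whose local braids are block lifts gives a locally flat PL embedding (\cite[\S2]{FP}, after \cite{Kamada}).

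If the signs are constant in each block, the local braid is that of the functions $c_p+z$ or $c_p+\bar z$ at the points $p$ of the fiber. Then we get a smooth embedding. Conversely, let $u$ be a smooth lift and let $p$ be a ramification point. Since $df$ vanishes at $p$, the differential $du$ is invertible there, and the germ of $u$ is homotopic to $z$ or to $\bar z$. So the local braids of a smooth lift are block lifts with a constant sign $\varepsilon(p)$ in each block. By \eqref{block}, such a block contributes $\varepsilon(p)\nu_O(p)$ to $\ell_O$. This local criterion also appears in \cite{Kolay}.

\subsection{Absorbing a pure braid}
\begin{lemma}\label{nodes}
Let $w\in P_n$ be a word of length $L$ in the Artin generators, with $\ell_O(w)=0$ for all $O$. Then $w$ is a product of at most $L/4$ commutators $[A,\xi]$ with $A\in P_n$ and $\xi\in\tilde G$.
\end{lemma}
\begin{proof}
A pure braid is trivial if the strand with the smaller label passes over at every crossing, and also if it passes under at every crossing. One of these states is reached by at most $L/2$ crossing changes. Hence $w$ is a product of at most $L/2$ conjugates of $\sigma_1^{\pm2}$.

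Each factor involves a pair of strands, and contributes $\pm2$ to $\ell_O$ for the orbit $O$ of that pair. So each orbit has equally many positive and negative factors. Reordering the factors only conjugates them by pure braids. Thus $w$ is a product of at most $L/4$ elements $AA'^{-1}$, where $A,A'$ are conjugates of $\sigma_1^2$ whose pairs lie in the same orbit. The centralizer of $\sigma_1^2$ maps onto $S_2\times S_{n-2}$, so $A'=\xi A\xi^{-1}$ for some $\xi\in\tilde G$.
\end{proof}

\begin{proposition}\label{prescribed}
Let $g\geq n^2(n^2+m)/4$. Let $\beta_1,\ldots,\beta_m$ be lifts of the local monodromies, of length at most $n^2$, with $\sum_i\ell_O(\beta_i)=0$ for all $O$. Then the monodromy of $f$ has a lift to $B_n$ whose local braids are conjugate to the $\beta_i$.
\end{proposition}
\begin{proof}
Apply Corollary \ref{handles} to the complement of a disk containing the branch values. We get generators with the relation $\prod_{j=1}^g[a_j,b_j]\,\gamma_1\cdots\gamma_m=1$, where the $\gamma_i$ are peripheral and the first $g-N$ handles are trivial. Lift the monodromies of the last $N$ handles to braids $\tilde a_j,\tilde b_j$ of length at most $N$. Then
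\[w=\prod_{j>g-N}[\tilde a_j,\tilde b_j]\,\beta_1\cdots\beta_m\]
is pure, has length $L\leq4N^2+mn^2$, and is killed by every $\ell_O$. Moreover
\[N+L/4\leq N(N+1)+mn^2/4\leq n^2(n^2+m)/4\leq g.\]
By Lemma \ref{nodes} we can write $w^{-1}=\prod_{j\leq g-N}[A_j,\xi_j]$ with $A_j\in P_n$ and $\xi_j\in\tilde G$. Sending $(a_j,b_j)$ to $(A_j,\xi_j)$ for $j\leq g-N$ completes our choices to a homomorphism into $\tilde G$.

Its projection to $G$ differs from the monodromy of $f$ only on the first $g-N$ handles, where it has the form $(1,\bar\xi_j)$. View each of these handles as a tube whose meridian $a_j$ has trivial monodromy. Dragging one foot of the tube along a loop multiplies the monodromy along the tube by that of the loop, and changes nothing else. The last $N$ handles and the $\gamma_i$ already generate $G$, so we can make each $\bar\xi_j$ trivial in this way. The two coverings therefore differ by a diffeomorphism which is the identity near the branch values, and the lift transfers to $f$.
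\end{proof}

\subsection{End of proof of Theorem \ref{branched}}
If $f$ has a smooth lift, the product of its local braids is a product of commutators in $\tilde G$. Applying $\ell_O$ shows that $f$ is balanced. Conversely, if $f$ is balanced, apply Proposition \ref{prescribed} to the block lifts with constant signs $\varepsilon(p)$. This proves (2).

For (1), choose block lifts with $\varepsilon_{k-j}=-\varepsilon_j$ whenever $j\neq k/2$. By \eqref{block}, a block of odd size contributes nothing. A block of even size contributes $\varepsilon_{k/2}$ to exactly one $\ell_O$. Now $\ell_O$ is even on $P_n$, so modulo $2$ it defines a character of $G$. This character kills the product of the local monodromies, which lies in $[G,G]$. Hence an even number of blocks contribute to each $O$. Choose half of their signs positive and half negative, and apply Proposition \ref{prescribed}.

Finally suppose that $m>2(n!)^2$. Some permutation $\tau$ then occurs at least $2\cdot n!$ times among the local monodromies. After changing the system of peripheral loops, we may assume that $2\cdot n!$ of these occurrences are consecutive. Let $\beta_+$ and $\beta_-$ be block lifts of $\tau$ with the same $\theta$ and with all signs $+$, respectively $-$. The $k$-th power of a block of size $k$ with constant sign is the full twist of that sign, so $\beta_+^{n!}\beta_-^{n!}=1$. We may therefore delete these branch points, lift the remaining covering and insert them again. By induction, (1) holds with $m$ replaced by $\min(m,2(n!)^2)$. \qed

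\begin{thebibliography}{99}

\bibitem{AMS}
I. Agol, G. Meigniez and W. Sawin, MathOverflow discussion, \url{https://mathoverflow.net/questions/271403}.

\bibitem{Brown}
K. Brown, Cohomology of groups, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{DT}
N. Dunfield and W. Thurston, {\em Finite covers of random 3-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem{Edmonds}
A. Edmonds, {\em Deformation of maps to branched coverings in dimension two}, Ann. of Math. 110 (1979), 113--125.

\bibitem{FP}
L. Funar and P. G. Pagotto, {\em Braided surfaces and their characteristic maps}, New York J. Math. 29 (2023), 580--612; arXiv:2004.09174.

\bibitem{GK}
D. Gabai and W. Kazez, {\em The classification of maps of surfaces}, Invent. Math. 90 (1987), 219--242.

\bibitem{Hansen}
V. L. Hansen, {\em Embedding finite covering spaces into trivial bundles}, Math. Ann. 236 (1978), 239--243; {\em Polynomial covering spaces and homomorphisms into the braid groups}, Pacific J. Math. 81 (1979), 399--410.

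\bibitem{Kamada}
S. Kamada, Braid and knot theory in dimension four, Math. Surveys Monogr. 95, Amer. Math. Soc., 2002.

\bibitem{Kolay}
S. Kolay, {\em Lifting branched covers to braided embeddings}, preprint, arXiv:2104.03885.

\bibitem{Liv}
C. Livingston, {\em Stabilizing surface symmetries}, Michigan Math. J. 32 (1985), 249--255.

\bibitem{Melikhov}
S. A. Melikhov, {\em Transverse fundamental group and projected embeddings}, Proc. Steklov Inst. Math. 290 (2015); arXiv:1505.00505.

\bibitem{Petersen}
P. Petersen, {\em Fatness of covers}, J. Reine Angew. Math. 403 (1990), 154--165.

\bibitem{Putman}
A. Putman, {\em Partial Torelli groups and homological stability}, Algebr. Geom. Topol. 23 (2023); arXiv:1901.06624.

\bibitem{Yamamoto}
M. Yamamoto, {\em Lifting a generic map of a surface into the plane to an embedding into 4-space}, Illinois J. Math. 51 (2007), 705--721.

\bibitem{Zim}
B. Zimmermann, {\em Surfaces and the second homology of a group}, Monatsh. Math. 104 (1987), 247--253.

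\end{thebibliography}

\end{document}
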